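\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Roman{theoremintro}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\lf}{\mathfrak l}
\newcommand{\s}{\mathfrak s}
\newcommand{\tf}{\mathfrak t}
\newcommand{\C}{\mathbb C}
\newcommand{\Orb}{\mathbb O}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\uH}{\underline H}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GK}{GKdim}
\DeclareMathOperator{\gr}{gr}
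\DeclareMathOperator{\tp}{top}

\begin{document}
\title{Beyond the rough structure of generalized Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine what the annihilator of a simple module over a Levi subalgebra, of any type, says about those subquotients of the induced module which lie outside its rough structure. Apart from two cases of low dimension, such a subquotient either never occurs, or its multiplicity is zero for one inducing module and infinite for another one with the same annihilator (unbounded, if its top is finite-dimensional). For the trivial central character, an identity between Kazhdan-Lusztig structure constants decides between the two possibilities. As an application we classify the parabolic subalgebras of a simple Lie algebra for which all generalized Verma modules have finite length.
\end{abstract}
\maketitle

\section{Introduction}

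Let $\g$ be a complex semisimple Lie algebra, $\p=\lf\oplus\mathfrak n$ a parabolic subalgebra, and $U=U(\lf)$. A simple $\lf$-module $V$ defines the {\em generalized Verma module}
\[
\Delta(\p,V)=U(\g)\otimes_{U(\p)}V
\]
with simple quotient $L(\p,V)$. All its simple subquotients have the form $L(\p,V')$. If $V$ is a highest weight module, their multiplicities are given by Kazhdan-Lusztig theory. For general $V$ the only invariant under control is the primitive ideal $I=\Ann V$, and one asks what $I$ determines.

Put $2n=\GK U/I$ and call $V'$ {\em small} if $\GK U/\Ann V'<2n$. The multiplicities $[\Delta(\p,V):L(\p,V')]$ with $V'$ not small form the {\em rough structure} of $\Delta(\p,V)$. Building on \cite{MiSo}, Khomenko and Mazorchuk \cite{KM} computed it for minimal $I$. Mazorchuk and Stroppel \cite[Theorem~III]{MS} showed that for $\lf$ of type $A$ and any $I$ it agrees with the rough structure of a module from category $\cO$. They left the small $V'$ open. They suggested that their theorem is the best one can say in general, and that infinite length might occur because of Stafford's example \cite{St}.

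Our main result treats all small $V'$, with no assumption on the type of $\lf$ or on the central character. In Section~\ref{s4} we attach to $\p$ and $I$ a finite set $\Sigma(I)$ of annihilators of small simple modules.

\begin{theoremintro}\label{I}
Assume $n\geq2$. Below, $V$ ranges over the simple $\lf$-modules with annihilator $I$.
\begin{itemize}
\item[(i)] If $V'$ is small and $\Ann V'\notin\Sigma(I)$, then $[\Delta(\p,V):L(\p,V')]=0$ for every $V$.
\item[(ii)] For some $V$, the module $\Delta(\p,V)$ has finite length and has no subquotient $L(\p,V')$ with $V'$ small.
\item[(iii)] For every $m$ there is a single $V$ such that, for all simple $V'$ with $\Ann V'\in\Sigma(I)$,
\[
[\Delta(\p,V):L(\p,V')]\ \begin{cases}=\infty,&\dim V'=\infty;\\ \geq m,&\dim V'<\infty.\end{cases}
\]
\item[(iv)] The modules $\Delta(\p,V)$ all have finite length if and only if every ideal in $\Sigma(I)$ has finite codimension.
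\end{itemize}
\end{theoremintro}

Thus, for small $V'$, the multiplicity of $L(\p,V')$ is determined by $I$ exactly when $\Ann V'\notin\Sigma(I)$. In particular, the rough structure is the whole structure for every $V$ exactly when $\Sigma(I)$ is empty.

To describe $\Sigma(I)$ combinatorially, let $W'\subset W$ be the Weyl groups of $\lf$ and $\g$. With the conventions of \cite{MS} for the Hecke algebra and for cells, write
\[
\uH_u\uH_x=\sum_{z\in W}h_{u,x,z}(v)\uH_z,\qquad
\uH_x=\sum_{a,w}p^x_{a,w}(v)\,\uH_aH_w ,
\]
where $a\in W'$ and $w\in(W'\backslash W)_{short}$. The elements $\uH_aH_w$ form the hybrid basis of \cite{GH}; for its relation to parabolic induction in $\cO$ see \cite{MSr}. Let $V_x$ be the simple $\lf$-module with highest weight $x\cdot0$, and $I_x=\Ann V_x$. If $\Delta(\p,V)$ has the trivial central character, then $I=I_{dw}$ for a Duflo involution $d\in W'$ and some $w\in(W'\backslash W)_{short}$.

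\begin{theoremintro}\label{II}
The set $\Sigma(I_{dw})$ consists of those $I_x$, $x\in W$, for which the identity
\begin{equation}\label{P}
\sum_{z\in W}p^z_{d,w}(1)\,h_{u,x,z}(v)=\sum_{a\in W'}p^x_{a,w}(1)\,h_{u,a,d}(v)
\end{equation}
fails for at least one $u$ in the right cell of $d$.
\end{theoremintro}

The identity \eqref{P} resembles Lusztig's property P15 from \cite{Lu}. Finally, the question of finite length has the following answer.

\begin{theoremintro}\label{III}
Let $\g$ be simple. All generalized Verma modules associated with $\p$ have finite length if and only if $\p=\g$ or $[\lf,\lf]$ has rank at most one.
\end{theoremintro}

The small subquotients come from certain groups $\Tor_1^{U/I}(C,V)$, where $C$ is a Harish-Chandra bimodule. The main difficulty is to construct {\em simple} modules $V$ for which these groups are as large as possible. We obtain them as cokernels of generic endomorphisms of bimodules. The idea of proving simplicity by excluding coisotropic subvarieties of the characteristic variety is due to Bernstein and Lunts \cite{BL}. We need it for determinantal hypersurfaces in an arbitrary nilpotent orbit, and there we use the classical device of degenerating a hypersurface into hyperplanes.

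We do not compute the multiplicities with $\Ann V'\in\Sigma(I)$ for an individual $V$. Theorem~\ref{II} is proved for the trivial central character only; in general $\Sigma(I)$ is read off from finitely many explicit bimodules. For $n\leq1$ we prove Theorem~\ref{I}(i) and finiteness of length.
\smallskip

\noindent{\bf A structural overview.}
Section~\ref{s2} studies tensor products with Harish-Chandra bimodules, and Section~\ref{s3} constructs the simple modules we need. In Section~\ref{s4} we define $\Sigma(I)$, and in Section~\ref{s5} we compute it. Theorems~\ref{I} and~\ref{III} are proved in Section~\ref{s6}.
\smallskip

\noindent{\bf General terminology.}
The center $\mathfrak z$ of $\lf$ acts semisimply on all modules and bimodules. For $\g$-modules, {\em weight} means $\mathfrak z$-weight, unless we speak of highest weight modules. The letters $E,F$ denote finite-dimensional $\lf$-modules, and $G$ is the simply connected group of $[\lf,\lf]$. The multiplicity $[N:L]$ is the supremum, over finite filtrations of $N$, of the number of layers isomorphic to $L$. It is additive on short exact sequences.

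\section{Small modules and Harish-Chandra bimodules}\label{s2}

\subsection{Setup}
Put $A=U/I$. Its associated variety is the closure of a nilpotent orbit $\Orb$ of dimension $2n$. Any $U$-module $N$ with $\GK U/\Ann N<2n$ is called {\em small}. Small modules are closed under subquotients, extensions and $E\otimes-$. For finitely generated $N$, let $\tau N$ be the largest small submodule, and $N^\flat=N/\tau N$. {\em Modulo small objects} means in the corresponding Serre quotient.

We use standard facts from \cite{Ja}. Harish-Chandra bimodules have finite length, are finitely generated on each side, and are small on the left if and only if they are small on the right. If $I$ kills such a bimodule $C$ on one side, then $\tau C$ is its torsion submodule over $A$. If moreover $\tau C=0$, then $C$ embeds in a free $A$-module. Its dual $C^*=\Hom_A(C,A)$ is again a Harish-Chandra bimodule, and $C\mapsto C^*$ is an exact duality modulo small objects.

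A {\em Harish-Chandra algebra} is an algebra $\Lambda$ with a homomorphism $U\to\Lambda$ making it a Harish-Chandra bimodule. If $\Lambda$ is prime, it has a least nonzero ideal $K_\Lambda$, and we have $K_\Lambda^2=K_\Lambda$ and $\GK\Lambda/K_\Lambda<\GK\Lambda$. Put $K=K_A$. An $A$-module is small if and only if $K$ kills it.

A finitely generated $A$-module $M$ is {\em pure} if $KM=M$ and $\tau M=0$. Simple modules with annihilator $I$ are pure. By adjunction, if $M$ is pure, then $E\otimes M$ has no nonzero small submodule or quotient.

\begin{lemma}\label{tor}
If $C$ is a Harish-Chandra bimodule with $CI=0$, then $\Tor_1^A(C,M)$ is small for every $A$-module $M$.
\end{lemma}

\begin{proof}
We may assume that $C$ is simple and not small. Then $\Lambda=\End_A(C)$ is a prime Harish-Chandra algebra. The endomorphisms which factor through a free module form a nonzero ideal, and they kill $\Tor_1^A(C,M)$. Hence so does $K_\Lambda$.
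\end{proof}

\subsection{Tensoring with a simple module}
The next lemma is related to the results on socles in \cite{CCM} (type $A$) and \cite{MMM} (holonomic modules), and to those on Hopf actions in \cite{SV}. We prove the form we need.

\begin{lemma}\label{ss}
Let $B$ be a simple Harish-Chandra bimodule with right annihilator $I$, and $V$ a simple module with annihilator $I$. Then $(B\otimes_AV)^\flat$ is a finite direct sum of simple modules, none of which is small.
\end{lemma}

\begin{proof}
Let $I_1$ be the left annihilator of $B$. Let $\mathcal B$ be the finite set of simple Harish-Chandra bimodules with both annihilators in $\{I,I_1\}$, and $b$ their direct sum. By \cite[Corollary~1.3.2]{Lo1}, tensor products of elements of $\mathcal B$ are semisimple modulo small objects. So $\mathbb R\mathcal B$ is an algebra with non-negative structure constants. Its unit is the sum of the least nonzero ideals of $U/I$ and $U/I_1$ (counted once if $I=I_1$).

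For $C\in\mathcal B$, the products of $C$ and $C^*$ in either order contain the corresponding summand of the unit. As $B$ links $I$ and $I_1$, every element of $\mathcal B$ occurs in $bCb$. Thus $y\mapsto byb$ has a positive matrix. Its Perron-Frobenius eigenvector $\rho=\sum c_CC$ has all $c_C>0$. By uniqueness $\rho$ is an eigenvector for left and for right multiplication by $b$, and computing $\rho b\rho$ gives $b\rho=\rho b=\lambda\rho$.

Let $\mathcal S$ be the Serre subcategory of finitely generated $U$-modules generated by the small modules and by those of Gelfand-Kirillov dimension less than $\GK V$. Let $\mathcal N$ consist of direct sums of finitely generated modules over $U/I$ and $U/I_1$ of dimension at most $\GK V$, taken modulo $\mathcal S$. Additivity of the Bernstein multiplicity shows that objects of $\mathcal N$ have finite length. By Lemma~\ref{tor}, the elements of $\mathcal B$ act on $\mathcal N$ by exact functors.

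Fix a simple $L\in\mathcal N$ and let $\tp_LN$ be its multiplicity in the top of $N$. For $N\in\mathcal N$ and simple $T\in\mathcal N$ put
\[
t(N)=\sum_Cc_C\tp_L(C\otimes_UN),\qquad m_T=\sum_Cc_C[C\otimes_UV:T].
\]
Each summand of $t$ is subadditive on short exact sequences. From $\rho b=\lambda\rho=b\rho$ we get
\[
\lambda\sum_Tm_Tt(T)=\sum_Tm_T\,t(b\otimes T)\leq\sum_{T,T'}m_T[b\otimes T:T']\,t(T')=\lambda\sum_{T'}m_{T'}t(T').
\]
Since $m_V>0$, every summand of $t$ is additive along a composition series of $b\otimes V$. The summands belonging to the unit give $\tp_L(b\otimes V)=[b\otimes V:L]$. As $L$ was arbitrary, $b\otimes V$ is semisimple in $\mathcal N$.

The module $N=(B\otimes_AV)^\flat$ is a quotient of some $E\otimes V$, and by Lemma~\ref{tor} a submodule of some $E'\otimes V$. By adjunction, no nonzero submodule or quotient of $N$ lies in $\mathcal S$. Hence $\End_{\mathcal N}(N)=\End_U(N)$. The decomposition of $N$ into simple objects of $\mathcal N$ is therefore a decomposition of modules. The summands again have no nonzero submodule or quotient in $\mathcal S$, so they are simple.
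\end{proof}

\subsection{Torsion in tensor products}
Let $Y$ be a Harish-Chandra bimodule with $YI=0$ and $\tau Y=0$. A finite-dimensional $\mathrm{ad}$-stable generating subspace of $Y^*$ gives an embedding $Y\hookrightarrow E\otimes A$ of bimodules. Let $C$ be its cokernel. The functor
\[
H_Y(M)=\Tor_1^A(C,M)=\ker(Y\otimes_AM\to E\otimes M)
\]
is half exact and has small values. For pure $M$ we have $H_Y(M)=\tau(Y\otimes_AM)$.

\begin{lemma}\label{univ}
\begin{itemize}
\item[(i)] There is a pure Harish-Chandra bimodule $M_Y$ such that, for every pure $M$, each element of $H_Y(M)$ is in the image of $H_Y(M_Y)$ under some $A$-linear map $M_Y\to M$.
\item[(ii)] Let $P\twoheadrightarrow Y$ be a bimodule map, where $P$ is a direct summand of some $E'\otimes A$. Then $H_Y$ vanishes on all pure modules if and only if $P\to Y$ splits modulo small objects.
\end{itemize}
\end{lemma}

\begin{proof}
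We may take $P=E'\otimes A$. Identify $P\otimes_AM$ with $\Hom_A(P^*,M)$. The preimage of $H_Y(M)$ consists of the maps which vanish on $Y^*\subset P^*$.

Let $F\subset K$ be an $\mathrm{ad}$-stable subspace generating $K$ on each side, with basis $(f_j)$. The rule $1\mapsto\sum f_j\otimes f_j^*$ embeds the bimodule $A$ into $K\otimes F^*$. If $M$ is pure, then $M=FM$, so every $A$-linear map $A\to M$ extends to $K\otimes F^*$. Tensoring with the dual of $E'$, we get an embedding $\iota:P^*\to R$ into a pure bimodule, with the same extension property. Put $M_Y=(R/\iota(Y^*))^\flat$ and let $\xi:P^*\to M_Y$ be the induced map. Every map from $P^*$ to a pure module which kills $Y^*$ factors through $\xi$. This proves (i).

Suppose $H_Y(M_Y)=0$. Then $\xi$ comes from $\ker(P\to Y)\otimes_AM_Y$, so it lifts to a map $\alpha:P^*\to R$ killing $Y^*$. The map $\iota-\alpha$ takes values in $R_0=\ker(R\to M_Y)$ and agrees with $\iota$ on $Y^*$. The same holds for its $\mathrm{ad}$-invariant component, which is a bimodule map. Since $R_0/\iota(Y^*)$ is small, $Y^*\to P^*$ splits modulo small objects. By duality, so does $P\to Y$.

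Conversely, such a splitting is a bimodule map $YK\to P$ lifting the inclusion $YK\subset Y$. For pure $M$, the map $YK\otimes_AM\to Y\otimes_AM$ is onto with small kernel, and $\tau(P\otimes_AM)=0$. So $Y\otimes_AM$ is a summand of $P\otimes_AM$, and $H_Y(M)=0$.
\end{proof}

\section{Simple modules with large torsion}\label{s3}

In this section $n\geq2$. Since $\mathfrak z$ acts on $A$ by scalars, we may assume that $\lf$ is semisimple. Let $\Lambda$ be a prime Harish-Chandra algebra with associated variety $\overline\Orb$.

\subsection{A filtration}
The following is a variant of a construction of Losev and Panin \cite{LP}.

\begin{lemma}\label{filt}
The algebra $\Lambda$ has a good $G$-stable algebra filtration, with $\lf$ in degree $2$, such that:
\begin{itemize}
\item[(a)] $\gr\Lambda$ is a finite torsion-free algebra over $\C[\overline\Orb]$;
\item[(b)] its restriction $\cA=\cA_0\oplus\cA_1$ to $\Orb$, decomposed by parity of the degree, is a bundle of semisimple algebras;
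\item[(c)] for $y\in\Orb$, the stabilizer $G_y$ permutes the simple factors of the fiber $\cA_{0,y}$ transitively.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $y\in\Orb$ and a corresponding $\mathfrak{sl}_2$-triple. Let $Q$ be its centralizer, $\mathfrak q$ the Lie algebra of $Q$, and $\sigma\in Q$ the image of $-1\in SL_2$. Let $\mathcal W$ be the finite $W$-algebra. We use Losev's exact tensor functor $C\mapsto C_\dagger$ from bimodules supported on $\overline\Orb$ to finite-dimensional $Q$-equivariant $\mathcal W$-bimodules. By \cite[Theorem~1.3.1]{Lo1}, $\dim C_\dagger$ is the multiplicity of $C$ along $\Orb$. Moreover, modulo small objects the functor is fully faithful, with image closed under subquotients. Hence the algebra $N=\Lambda_\dagger$ has no nonzero proper $Q$-stable ideals. So $N$ is semisimple and $Q$ is transitive on its simple factors.

The functor is constructed from a $Q\times\C^\times$-equivariant decomposition $U_\hbar^{\wedge}\cong\mathbb A_\hbar\widehat\otimes\mathcal W_\hbar^\wedge$ of the Rees algebra completed at $y$ \cite[Sections~2.3, 3.3, 3.4]{Lo1}. Here $\C^\times$ acts by the Kazhdan action. The formal Weyl algebra $\mathbb A_\hbar$ has commutators in $\hbar^2\mathbb A_\hbar$, and $\mathbb A_\hbar/(\hbar)$ is the completed local ring $\widehat{\cO}$ of $\Orb$ at $y$. The completed Rees algebra of $\Lambda$ is the tensor product of $\mathbb A_\hbar$ with a lattice in $N((\hbar))$. This gives an equivariant algebra homomorphism
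\[
j:\Lambda\to\mathbb A_\hbar[\hbar^{-1}]\otimes N,
\]
where $\C^\times$ acts trivially on $N$. It is injective because $\Lambda$ has no nonzero small ideal. The Kazhdan filtration of $\mathcal W$ begins with $\C$, $\C$, $\C\oplus\mathfrak q$, so
\[
\hbar^2j(\lf)\subset\mathbb A_\hbar+\hbar^2\mathbb A_\hbar\otimes\mathfrak q+\hbar^3\mathbb A_\hbar\otimes N .
\]

Suppose that $Q$ is not transitive on the simple factors of $N^\sigma$. Then $\sigma$ preserves each factor of $N$ and cuts it into two blocks, and the blocks form two $Q$-orbits. So $\sigma$ acts as conjugation by $2\mathbf e-1$ for a $Q$-invariant idempotent $\mathbf e$. In this case we conjugate $j$ by $\hbar\mathbf e+(1-\mathbf e)$, which commutes with $\mathfrak q$, and change the $\C^\times$-action on $N$ accordingly. In both cases we now have $\hbar^2j(\lf)\subset\mathbb A_\hbar+\hbar^2\mathbb A_\hbar\otimes N$, and $Q$ is transitive on the factors of the fixed algebra $N_0$ of $(\sigma,-1)\in Q\times\C^\times$.

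Put $F_i\Lambda=\{a:\hbar^ij(a)\in\mathbb A_\hbar\otimes N\}$. This is a separated, $\mathrm{ad}$-stable algebra filtration, and each $\gr_i\Lambda$ embeds into $\widehat\cO\otimes N$. Let $N'\subset N$ be the image of $\gr\Lambda$ under evaluation at $y$. The kernel of evaluation is stable under $Q$ and under the Lie algebra of $G_y$, hence under $G_y$. An element of $\gr_i\Lambda$ whose $G$-translates all vanish at $y$ is zero, since $\lf$ spans $T_y\Orb$. Thus $\gr\Lambda$ is a graded submodule of $\Gamma(\Orb,G\times_{G_y}N')$.

The boundary of $\Orb$ has codimension at least two, so this module is finite over $\C[\overline\Orb]$. Hence the filtration is good and (a) holds. The generic rank of $\gr\Lambda$ is the multiplicity $\dim N$. Therefore $N'=N$ and $\cA=G\times_{G_y}N$. Finally, $(\sigma,-1)$ acts on $\gr_i\Lambda$ by $(-1)^i$, so $\cA_{0,y}=N_0$.
\end{proof}

\subsection{Generic determinantal hypersurfaces}
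Let $\s$ be the least ideal of $\lf$ with $\Orb\subset\s^*$. Its rank is at least two, because $n\geq2$. We regard $f\in\s$ as a function on $\Orb$, with zero set $f^\perp$. Its Hamiltonian flow is $\exp(\C f)$.

Since $\Lambda/K_\Lambda$ is small, we can choose a component $D$ of $\gr K_\Lambda$, of even degree, whose values span every fiber of $\cA_0$. Put $k=3n$ and $\mathsf T=S^k(\s)\otimes D$. An element $t\in\mathsf T$ defines a homogeneous section of $\cA_0$. Let $\delta_t(y)$ be the determinant of multiplication by $t(y)$ on $\cA_{0,y}$, and let $Z_t\subset\Orb$ be the zero set of $\delta_t$. The values of $t$ can be prescribed freely at any $k+1$ pairwise non-proportional points.

Fix $y_0\in\Orb$ and $t_0\in D$ with $\delta_{t_0}(y_0)\neq0$. Let $\Bbbk\subset\C$ be a countable algebraically closed field over which all these data are defined.

\begin{lemma}\label{sweep}
Let $C\subset\Orb$ be closed, irreducible and conic, with $2\leq\dim C\leq2n-2$. Let $f\in\s$ be generic over a countable algebraically closed field $\Bbbk'\supset\Bbbk$ of definition of $C$. Then $C\cap f^\perp$ has a component $C_1$ containing a $\Bbbk'$-generic point of $C$, and the Zariski closure of $\exp(\C f)C_1$ has dimension greater than $\dim C$.
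\end{lemma}

\begin{proof}
The variety $\{(y,f):y\in C,\ f(y)=0\}$ is irreducible and dominates $\s$. So we can complete $f$ to a generic point $(y,f)$ of it. Let $C_1$ be the component through $y$; then $T_yC_1=T_yC\cap\ker f$. The group $\exp(\C f)$ is Zariski dense in a maximal torus, with Lie algebra $\tf\subset\s$, say. It suffices to show that $\tf\cdot y$ has an image of dimension at least two in $T_y\Orb/T_yC$.

As $\Orb$ spans $\s^*$, the generic stabilizer of a maximal torus on $\Orb$ is finite. So the restriction of $\Orb$ to the dual of a Cartan subalgebra is dominant. Since the rank is at least two, a general Cartan subalgebra of $\s$ therefore contains a regular element vanishing at $y$. Thus, with $y$ fixed, $\tf$ is a generic Cartan subalgebra.

Pull back two independent linear forms on $T_y\Orb/T_yC$ to $\alpha,\beta\in\s^*$. If the claim fails, then $\alpha\wedge\beta$ vanishes on every Cartan subalgebra. Pairs of elements of Cartan subalgebras are dense among commuting pairs \cite{Ri}, and commuting pairs span the kernel of the bracket $\bigwedge^2\s\to\s$ \cite{Ko}. Hence $\alpha\wedge\beta=\mu([\cdot,\cdot])$ for some $\mu\in\s^*$.

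The orbit of $\mu$ has dimension two, so $\mu$ is supported on an ideal $\s_1\cong\mathfrak{sl}_2$, and $\ker\alpha\cap\ker\beta$ projects onto a line in $\s_1$. But $y\in T_yC$, so this kernel contains the normalizer of $\C y$, which projects onto a Borel subalgebra of $\s_1$. This is a contradiction.
\end{proof}

\begin{proposition}\label{min}
If $t\in\mathsf T$ is generic over $\Bbbk$, then $Z_t$ contains no closed irreducible conic coisotropic subvariety of $\Orb$ of codimension at least two.
\end{proposition}

\begin{proof}
Suppose that $Y$ is such a subvariety, of codimension $c$. Then $2\leq c\leq n$.

{\em Step 1: moving $Y$ through $y_0$.}
Choose $(\gamma,\lambda)\in G\times\C^\times$ generic subject to $\gamma^{-1}y_0\in Y$. The field $\Bbbk(t,\gamma,\lambda)$ has transcendence degree at least $\dim\mathsf T+\dim G+1-c$. So the closure $\mathcal T$ of $\lambda\gamma t$ over $\Bbbk$ is an irreducible cone of codimension at most $c$ in $\mathsf T$. Spreading out $\gamma Y$, we get a family, over a variety dominating $\mathcal T$, of irreducible conic coisotropic subvarieties of codimension $c$. The member over $t'\in\mathcal T$ lies in $Z_{t'}$ and contains $y_0$.

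{\em Step 2: degeneration.}
Let $\mathcal V$ be the closure of
\[
\{(f_1,\dots,f_k,g,\varepsilon)\in\s^k\times\mathsf T\times\C^\times:\ f_1\cdots f_k\,t_0+\varepsilon g\in\mathcal T\}
\]
in $\s^k\times\mathsf T\times\C$. It is irreducible of codimension at most $c$, and it contains the origin. So its fiber over $\varepsilon=0$ is non-empty, of codimension at most $c$ in $\s^k\times\mathsf T$. Choose a point $(f_1,\dots,f_k,g)$ in this fiber such that
\begin{equation}\label{trdeg}
\operatorname{trdeg}_{\Bbbk}\Bbbk(f_1,\dots,f_k,g)\geq\dim(\s^k\times\mathsf T)-c.
\end{equation}
Join it to a general point of $\mathcal V$ by a curve. After a finite base change, the family from Step 1 is defined over a dense open part of this curve. Taking the closure, we obtain an irreducible variety $\mathcal Y$, flat over a smooth pointed curve. Its special fiber $Y_0\subset\Orb$ is conic, has pure codimension $c$, and contains $y_0$.

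The components of $Y_0$ are coisotropic. Indeed, a subvariety of codimension $c$ is coisotropic exactly when $\omega^{n-c+1}$ vanishes on it, where $\omega$ is the symplectic form. At a general point of the special fiber of the normalization of $\mathcal Y$, the parameter of the curve is a power $u^e$ of a local analytic coordinate. From $\omega^{n-c+1}\wedge d(u^e)=0$ we get $\omega^{n-c+1}\wedge du=0$, as required. In particular, a component of $Y_0$ which lies in $f_j^\perp$ is stable under $\exp(\C f_j)$.

We claim that
\begin{equation}\label{flow}
y\in Y_0\cap f_j^\perp,\quad\delta_g(y)\neq0\quad\Longrightarrow\quad\exp(\C f_j)y\subset Y_0 .
\end{equation}
To see this, view $f_j$, $g$ and $\varepsilon$ as varying along the curve. On $\mathcal Y\cap\{f_j=0\}$ we have $\delta_{\varepsilon g}=0$, so near $y$ this set lies in the special fiber. It has codimension at most one in $\mathcal Y$. Hence some component of $Y_0$ through $y$ lies in $f_j^\perp$, which proves \eqref{flow}.

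{\em Step 3: a first subvariety.}
Near $y_0$ we have $\delta_{t_0}\neq0$, so $Y_0\subset\bigcup_jf_j^\perp$ there. Hence $Y_0$ contains the closure $C$ of $\C^\times\exp(\C f_i)y_0$ for some $i$. The normalizer of $\C y_0$ has codimension $2n-1>c$ in $\s$. By \eqref{trdeg} it does not contain $f_i$, so $\dim C\geq2$.

Choose $c+1$ pairwise non-proportional points of $C$ which are algebraic over $\Bbbk(f_i)$. The vanishing of $\delta_g$ at all of them is a condition of codimension $c+1$ on $g$. By \eqref{trdeg} again, $C\not\subset Z_g$.

{\em Step 4: growth.}
By \eqref{trdeg}, all but at most $c$ of the $f_j$ with $j\neq i$ are generic over the field generated over $\Bbbk$ by $g$, $f_i$ and the preceding $f_{j'}$. This gives at least $2n-1$ such elements. Apply Lemma~\ref{sweep} to them in turn, each time replacing $C$ by the closure of $\exp(\C f_j)C_1$. The component $C_1$ contains a generic point of $C$, so $C_1\not\subset Z_g$. By \eqref{flow}, the new $C$ again lies in $Y_0$, and it does not lie in $Z_g$. Its dimension grows at each step. This contradicts $\dim Y_0\leq2n-2$.
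\end{proof}

\subsection{Generic cokernels}

\begin{proposition}\label{phi}
There is $\varphi_0\in K_\Lambda$ such that both $\varphi=\varphi_0$ and $\varphi=1+\varphi_0$ have the following properties. The element $\varphi$ is regular and not invertible. For every left ideal $J\supset\Lambda\varphi$, one of the modules $J/\Lambda\varphi$ and $\Lambda/J$ is killed by $K_\Lambda$.
\end{proposition}

\begin{proof}
Take $t$ as in Proposition~\ref{min}, and $\varphi_0\in K_\Lambda$ with symbol $t$. By Lemma~\ref{filt}(a), $t$ is regular. So $\varphi$ is regular and $\gr(\Lambda/\Lambda\varphi)=\gr\Lambda/(\gr\Lambda)t$. The support of this module in $\Orb$ is $Z_t$. It is non-empty, since $\delta_t$ has positive degree and the boundary of $\Orb$ has codimension at least two.

By Lemma~\ref{filt}(c), the non-invertible elements form an irreducible hypersurface $\mathcal Z$ in the total space of $\cA_0$. The triples $(y,y',t')$ with $y,y'\in Z_{t'}$ non-proportional form an affine bundle over an open subset of $\mathcal Z\times\mathcal Z$. So they form an irreducible variety, which implies that $Z_t$ is irreducible.

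By generic smoothness, at a general $y\in Z_t$ the section $t$ meets the smooth locus of $\mathcal Z$ transversally. Near $y$, the sheaf $\cA/\cA t$ is then a vector bundle on $Z_t$ with fiber $\cA_y\mathbf e$, where $\mathbf e$ is a primitive idempotent of $\cA_{0,y}$. This fiber is simple as a $\mathbb Z/2$-graded $\cA_y$-module.

It follows that for one of the modules $J/\Lambda\varphi$ and $\Lambda/J$, call it $N$, the associated variety meets $\Orb$ in a proper subset of $Z_t$. This subset is conic, and coisotropic by Gabber's theorem \cite{Ga}. By Proposition~\ref{min} it is empty.

By \cite[Theorem~1.1]{Lo2}, the associated variety of a simple $U$-module meets the open orbit in the associated variety of its annihilator. So all simple $U$-subquotients of $N$ are small. Let $J_0$ be the least ideal of $U$ which contains $\ker(U\to\Lambda)$ and has small quotient. Then $J_0^2N=J_0N$, so $J_0N$ has no small simple quotient. Hence $J_0N=0$. The image of $J_0$ in $\Lambda$ is nonzero, so $K_\Lambda N=0$.
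\end{proof}

\begin{theorem}\label{real}
\begin{itemize}
\item[(i)] For every nonzero pure Harish-Chandra bimodule $M$ there is a surjection $M\to V$ onto a simple module with annihilator $I$, such that $H_Y(M)\to H_Y(V)$ is injective for all $Y$.
\item[(ii)] There is a simple module $V$ with annihilator $I$ such that $H_Y(V)=0$ for all $Y$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\Lambda$ be the algebra of $A$-linear endomorphisms of $M$, written on the right. Since $M$ embeds in a free module, $\Lambda$ is a prime Harish-Chandra algebra, with associated variety $\overline\Orb$. The ideal $K_\Lambda$ kills every small Harish-Chandra bimodule whose right action extends to $\Lambda$. The bimodule $M/MK_\Lambda$ is small, so $MK_\Lambda=M$.

Take $\varphi=\varphi_0$ from Proposition~\ref{phi}. For a submodule $N\subset M$ put $J_N=\{a\in\Lambda:Ma\subset N\}$. The trace ideal of $M$ in $A$ contains $K$, so $MJ_N\supset KN$. Applied to $N=\ker\varphi$, this shows that $\varphi$ is injective on $M$.

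Write $V=(M/M\varphi)^\flat=M/N_0$. Then $V\neq0$, for otherwise $M=KM\subset M\varphi$ and $\varphi$ would be invertible. Let $N\supset N_0$. If $K_\Lambda\subset J_N$, then $N=M$. Otherwise $K_\Lambda J_N\subset\Lambda\varphi$, so
\[
KN\subset MJ_N=MK_\Lambda J_N\subset M\varphi
\]
and $N=N_0$. Thus $V$ is simple. Its annihilator is $I$ because $KV=V$.

Consider the Harish-Chandra bimodule $\widetilde M=\Hom_A(K,M)\supset M$. The quotient $\widetilde M/M$ is small, so $\widetilde MK_\Lambda\subset M$. For $m\in N_0$, the rule $a\mapsto(am)\varphi^{-1}$ defines $\psi_m\in\widetilde M$ with $\psi_m\varphi=m$. So the inclusion $N_0\to M$ factors through $\varphi:\widetilde M\to M$.

Write $\varphi$ as a sum of products $\varphi'\varphi''$ with $\varphi',\varphi''\in K_\Lambda$. Then $\varphi'$ maps $\widetilde M$ to $M$, and $\varphi''$ kills the small bimodule $H_Y(M)$. Hence $H_Y(N_0)\to H_Y(M)$ is zero, and (i) follows by half exactness.

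(ii) Take $\Lambda=A$, $\varphi=1+\varphi_0$ and $V=A/A\varphi$. Then $V\neq0$ and $KV=V$. If $Km\subset A\varphi$, then as above $m=\psi\varphi$ with $\psi\in\Hom_A(K,A)$. Since $\varphi$ is the identity on $\Hom_A(K,A)/A$, we get $\psi\in A$. So $V$ is pure, and it is simple by Proposition~\ref{phi}.

The group $\Tor_1^A(C,V)$ is the kernel of $\varphi$ on $C$. On a small simple bimodule $\varphi$ is the identity, and all other simple bimodules are torsion-free. So this kernel is zero for every $C$.
\end{proof}

\section{Small subquotients of generalized Verma modules}\label{s4}

Now $n$ is arbitrary. A $\g$-module is called small if all its weight spaces are small, and we apply $\tau$ and $\flat$ to each weight space. For an $\lf$-module $N$ with a single weight, let $L(\p,N)$ be the quotient of $\Delta(\p,N)$ by the largest submodule meeting $N$ trivially.

\subsection{A filtration}
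The $\g$-$\lf$-bimodule $X=\Delta(\p,A)$ has weight spaces of the form $E\otimes A$, and $X\otimes_AM=\Delta(\p,M)$. It has a central character. So the maximal weights of its subquotients lie in a fixed finite set, and $X$ has finite length as a bimodule.

Choose a maximal chain $0=X_0\subsetneq\dots\subsetneq X_r=X$ of sub-bimodules with $\tau(X/X_i)=0$. Each $Y_i=(X_i/X_{i-1})K$ is a simple bimodule. It equals $L(\p,B_i)$ for a simple Harish-Chandra bimodule $B_i$ with right annihilator $I$. For pure $M$ define the $\g$-module
\[
H_i(M)=\tau\big((X/X_i)\otimes_AM\big).
\]
Its weight spaces are of the form $H_Y(M)$.

\begin{proposition}\label{struct}
Let $V$ be simple with annihilator $I$. Each $H_i(V)$ is a subquotient of $\Delta(\p,V)$. Moreover, $\Delta(\p,V)$ has a finite filtration in which each layer is either a quotient of some $H_i(V)$, or $L(\p,V')$ with $V'$ simple and not small.
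\end{proposition}

\begin{proof}
The modules $Z_i=(X/X_i)\otimes_AV$ are quotients of $Z_0=\Delta(\p,V)=Z_0^\flat$, which gives the first claim. By Lemma~\ref{tor}, the image of $Y_i\otimes_AV$ in $Z_{i-1}^\flat$ is $S_i=(Y_i\otimes_AV)^\flat$. The kernel of $Z_{i-1}^\flat/S_i\to Z_i^\flat$ is a quotient of $H_i(V)$.

The module $S_i$ is generated by its top weight space $(B_i\otimes_AV)^\flat$. The action of $U(\mathfrak n)$ embeds each weight space of $Y_i$ into some $E\otimes B_i$. By Lemma~\ref{tor}, a submodule of $S_i$ with zero top weight space is therefore small, and hence zero. So $S_i=L(\p,(B_i\otimes_AV)^\flat)$, and Lemma~\ref{ss} completes the proof.
\end{proof}

\subsection{The set $\Sigma(I)$}

\begin{definition}
Let $\Sigma(I)$ be the set of all ideals $\Ann V'$ such that $V'$ is simple and $L(\p,V')$ is a subquotient of $H_i(M)$ for some $i$ and some pure $M$.
\end{definition}

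All such $V'$ are small. The set is finite, because only finitely many central characters of $\lf$ can occur. By Lemma~\ref{univ}(i) it suffices to let $M$ run through the bimodules $M_Y$, where $Y$ is a weight space of some $X/X_i$. Only the finitely many possible weights of $V'$ are needed here.

\begin{lemma}\label{ann}
Let $M$ be a pure Harish-Chandra bimodule and $H=H_i(M)$. For a weight $\nu$, let $J_\nu$ be the annihilator of $H_\nu$ in $U(\g)$. For a simple $\lf$-module $V'$ of weight $\nu$ with annihilator $I'$, the following are equivalent:
\begin{itemize}
\item[(a)] $L(\p,V')$ is a subquotient of the left module $H$;
\item[(b)] $J_\nu$ kills the subspace $V'$ of $L(\p,V')$;
\item[(c)] $L(\p,U/I')$ is a subquotient of $H^{\oplus l}$ for some $l$.
\end{itemize}
Condition (c) depends only on $I'$. If it holds and $\dim V'=\infty$, then $[H:L(\p,V')]=\infty$.
\end{lemma}

\begin{proof}
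Clearly (a) implies (b). Let $\mathrm{pr}:U(\g)\to U$ be the projection along $\mathfrak n^-U(\g)+U(\g)\mathfrak n$, where $\mathfrak n^-$ is opposite to $\mathfrak n$. The annihilator of $V'\subset L(\p,V')$ is $\{u:\mathrm{pr}(U(\g)u)\subset I'\}$. The quotient of $U(\g)$ by this left ideal is $L(\p,U/I')$. Since $H_\nu$ is finitely generated as a right module, $U(\g)/J_\nu$ embeds in some $H^{\oplus l}$. So (b) implies (c).

A filtration of $U/I'$ generates a filtration of $L(\p,U/I')$, which shows that
\[
[L(\p,U/I'):L(\p,V')]\geq[U/I':V']\geq1.
\]
So (c) implies (a). If $\dim V'=\infty$, the prime noetherian ring $A'=U/I'$ has zero socle. Then the annihilator of a nonzero vector of $V'$ is an essential left ideal, so it contains a regular element $a$. Every layer $A'a^j/A'a^{j+1}\cong A'/A'a$ maps onto $V'$. Hence $[A':V']=\infty$.
\end{proof}

\section{Kazhdan-Lusztig combinatorics}\label{s5}

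In this section $I=I_{dw}$ and we prove Theorem~\ref{II}. Let $L(x)$ and $P(x)$ be the simple and indecomposable projective modules in $\cO_0$. Let $\theta_x$ be the projective functor with $\theta_xP(e)=P(x)$; it is biadjoint to $\theta_{x^{-1}}$. We have $L(x)=L(\p,V_x)$, so $\Sigma(I)$ consists of ideals $I_x$.

Let $\Phi_xN$ be the zero weight space of $\theta_{x^{-1}}N$. For the modules we consider, zero is the highest possible weight, so $\Phi_xN$ is killed by $\mathfrak n$. As a functor to $\lf$-modules, $\Phi_x$ is a direct summand of a finite sum of functors $N\mapsto E\otimes N_\nu$. In particular, it is exact and commutes with $\tau$.

\subsection{Reduction to a splitting problem}

\begin{lemma}\label{detect}
We have $I_x\in\Sigma(I)$ if and only if $\Phi_xH_i(M)\neq0$ for some $i$ and some pure $M$.
\end{lemma}

\begin{proof}
If $I_x\in\Sigma(I)$, then $L(x)$ is a subquotient of some $H_i(M)$ by Lemma~\ref{ann}. Also $\Phi_xL(x)\neq0$, since $L(e)$ occurs in $\theta_{x^{-1}}L(x)$.

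Conversely, let $\Phi_xH\neq0$ for $H=H_i(M)$. By Lemma~\ref{univ}(i) we may assume that $M$ is a Harish-Chandra bimodule. Let $U_0$ be the quotient of $U$ by its trivial central character. There is a nonzero map $U_0\to\Phi_xH$ of left modules. By adjunction it gives a nonzero map from the bimodule $\mathbf P=\theta_x\Delta(\p,U_0)$ to $H$. This map kills the sub-bimodule $\mathbf P'$ generated by all $J_\nu\mathbf P_\nu$, so $\mathbf P/\mathbf P'\neq0$.

Tensoring with the dominant Verma module of $U_0$ is faithful on Harish-Chandra bimodules with trivial right central character \cite[Theorem~5.9]{BG}. It turns $\mathbf P/\mathbf P'$ into a nonzero quotient of $P(x)$. Hence $L(x)$ satisfies condition (b) of Lemma~\ref{ann}.
\end{proof}

We use Miyata's observation \cite{Mi}: in an abelian category with finite-dimensional $\Hom$-spaces, a finite filtration of an object splits if and only if the object is isomorphic to the direct sum of the layers.

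Let $\mathbf R\subset W'$ be the right cell of $d$. Put
\[
P_{\mathbf R}=\bigoplus_{u\in\mathbf R}P(u),\qquad\mathsf B=\End_\g(P_{\mathbf R}),\qquad\Psi=\Hom_\g(P_{\mathbf R},\theta_{x^{-1}}-),
\]
and $\Delta=\Delta(\p,V_{dw})$.

\begin{lemma}\label{split}
We have $I_x\notin\Sigma(I)$ if and only if there is an isomorphism of $\mathsf B$-modules
\begin{equation}\label{star}
\Psi\Delta\cong\bigoplus_{z\in W}\Psi L(z)^{\oplus[\Delta:L(z)]}.
\end{equation}
\end{lemma}

\begin{proof}
The bimodule $\Phi_xX$ is a summand of some $E\otimes A$, and $\Phi_xH_i(M)=H_Y(M)$ for $Y=\Phi_x(X/X_i)$. By Lemmas~\ref{detect} and~\ref{univ}(ii), $I_x\notin\Sigma(I)$ if and only if the filtration $(\Phi_xX_i)$ splits modulo small objects. This means that $\Phi_xX\cong\bigoplus_i\Phi_xY_i$ modulo small objects.

Tensor on the right with the Verma module of $\lf$ of highest weight $w\cdot0$, which is dominant and regular for $\lf$. By \cite[Theorem~5.9]{BG} this is an equivalence from the relevant bimodules onto the integral part of category $\cO$ for $\lf$. It commutes with $E\otimes-$ and preserves left annihilators. By the definition of the Duflo involution it sends $K$ to $V_{dw}$. So it turns $X$ into $\Delta$ modulo small objects, and the $Y_i$ into the composition factors of $\Delta$ which are not small.

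All composition factors of $\Phi_x\Delta$ are of the form $V_u$ with $u\leq_{\mathsf R}d$, and such a factor is small exactly when $u\notin\mathbf R$. For $u\in W'$, the module $P(u)$ is induced from the projective cover $P'(u)$ of $V_u$. Hence $\Psi=\Hom_\lf(\bigoplus_{u\in\mathbf R}P'(u),\Phi_x-)$. Modulo small objects, the functor $\Hom_\lf(\bigoplus_{u\in\mathbf R}P'(u),-)$ is fully faithful on modules with these composition factors. The lemma follows.
\end{proof}

\subsection{The Lefschetz operator}
By BGG reciprocity for $\g$ and $\lf$ we have $[\Delta:L(z)]=p^z_{d,w}(1)$. We also claim that, as $\mathsf B$-modules,
\begin{equation}\label{dec}
\Psi\Delta\cong\bigoplus_{a\in W'}\Hom_\g(P_{\mathbf R},\theta_{a^{-1}}L(d))^{\oplus p^x_{a,w}(1)}.
\end{equation}
Let $T_w$ be the translation equivalence for $\lf$ from $0$ to $w\cdot0$. The functors $\Phi_x\Delta(\p,T_w-)$ and $\bigoplus_a\Phi_a\Delta(\p,-)^{\oplus p^x_{a,w}(1)}$ are projective functors for $\lf$. Both act on the Grothendieck group by right multiplication with $\sum_ap^x_{a,w}(1)\uH_{a^{-1}}$ at $v=1$. So they are isomorphic by the classification in \cite{BG}. Evaluate them at $V_d$. Since $\Phi_aL(z)=0$ for $a\in W'$ and $z\notin W'$, we have $\Phi_a\Delta(\p,V_d)=\Phi_aL(d)$. This gives \eqref{dec}.

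Now use the graded version of $\cO_0$ \cite{So,BGS}. Let $\eta$ be a dominant regular element of degree two in the coinvariant algebra, which is the center of $\cO_0$. It defines a central element of $\mathsf B$. For $u\in W'$ and $y,z\in W$, the graded space $\Hom_\g(P(u),\theta_{y^{-1}}L(z))$ is dual to the multiplicity space of $B_z$ in the product $B_u\otimes B_y$ of Soergel bimodules. Its Poincar\'e polynomial is $h_{u,y,z}(v)$, and $\eta$ acts by multiplication between the two factors.

The relative hard Lefschetz theorem \cite{EW} says that $\eta^i$ is an isomorphism from degree $-i$ to degree $i$ on this space. In other words, all graded Jordan blocks of $\eta$ are centered at degree zero. So $h_{u,y,z}(v)$ and the Jordan type of $\eta$ determine each other.

\begin{proof}[Proof of Theorem~\ref{II}]
By the above and \eqref{dec}, the identity \eqref{P} says that $\eta$ has the same Jordan type on the $u$-components of the two sides of \eqref{star}. So \eqref{star} implies \eqref{P} for all $u\in\mathbf R$.

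Conversely, assume \eqref{P} for all $u\in\mathbf R$. The module $\Delta$ is gradable, being a quotient of a Verma module by a sum of Verma submodules. Its grading filtration $(\Delta_{\geq j})$ has semisimple layers. Put $N=\Psi\Delta$ and $N^j=\Psi(\Delta_{\geq j})$. All Jordan blocks of $N^j/N^{j+1}$ are centered at $j$. By \eqref{P} and Miyata's observation, the filtration $(N^j)$ splits over $\C[\eta]$, and hence also as a filtration of graded $\C[\eta]$-modules.

By \eqref{dec} and the uniqueness of graded lifts of indecomposable modules up to shift \cite[Lemma~2.5.3]{BGS}, the Jordan blocks in any one indecomposable graded $\mathsf B$-summand of $N$ have a common center. So for each $j$ we can write $N=N'\oplus N''$ as graded $\mathsf B$-modules, where the centers are at least $j$ in $N'$ and less than $j$ in $N''$.

Over $\C[\eta]$, the module $N^j$ is a graded summand of $N$. It is isomorphic to $N'$ and has no indecomposable summand in common with $N''$. By the Krull-Schmidt theorem, the projection $N^j\to N'$ is bijective. Thus $N=N^j\oplus N''$ as $\mathsf B$-modules. So the filtration splits over $\mathsf B$, which gives \eqref{star}. Lemma~\ref{split} completes the proof.
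\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_4$, $W'=\langle s_1,s_3\rangle$, $d=s_1s_3$, $w=e$ and $x=s_2d$. Then $\mathbf R=\{d\}$ and $\uH_d\uH_x=\uH_{ds_2d}+(v+v^{-1})\uH_d$. The two sides of \eqref{P} are $2+v+v^{-1}$ and $(v+v^{-1})^2$. So $I_x\in\Sigma(I_d)$.
\end{example}

\section{The fine structure of generalized Verma modules: main results}\label{s6}

\begin{proof}[Proof of Theorem~\ref{I}]
Statement (i) follows from Proposition~\ref{struct} and the definition of $\Sigma(I)$. For (ii), apply Proposition~\ref{struct} to the module $V$ from Theorem~\ref{real}(ii).

For (iii) we may assume that $\Sigma(I)$ is not empty. For each $I'\in\Sigma(I)$ choose an index $i$ and a pure Harish-Chandra bimodule $M_{I'}$ such that $H_i(M_{I'})$ satisfies Lemma~\ref{ann}(c) for $I'$. Apply Theorem~\ref{real}(i) to $M=\bigoplus_{I'}M_{I'}^{\oplus m}$. We obtain a simple module $V$ with annihilator $I$ such that $H_i(M)$ embeds in $H_i(V)$ for all $i$. Since $H_i(V)$ is a subquotient of $\Delta(\p,V)$, Lemma~\ref{ann} gives (iii).

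The ``only if'' part of (iv) follows from (iii). Conversely, assume that all ideals in $\Sigma(I)$ have finite codimension. Let $M$ be a pure Harish-Chandra bimodule. Then $H_i(M)$ has finite length as a bimodule, with factors $L(\p,B)$ for simple Harish-Chandra bimodules $B$. The left annihilator of $B$ is the annihilator of a simple subquotient of the left module $B$, so it belongs to $\Sigma(I)$. Hence $B$, and with it every weight space of $H_i(M)$, is finite-dimensional.

By Lemma~\ref{univ}(i), the weight spaces of $H_i(V)$ are sums of finite-dimensional submodules. They are finitely generated, so they are finite-dimensional. Only finitely many weights can be maximal in a subquotient of $H_i(V)$, so $H_i(V)$ has finite length. Now apply Proposition~\ref{struct}.
\end{proof}

The proofs of (i) and of the ``if'' part of (iv) did not use $n\geq2$. For $n\leq1$ every small simple module is finite-dimensional. So in this case $\Delta(\p,V)$ always has finite length.

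\begin{proof}[Proof of Theorem~\ref{III}]
The case $\p=\g$ is trivial. If $[\lf,\lf]$ has rank at most one, then $n\leq1$ for every $I$, and the preceding remark applies.

Otherwise choose non-commuting simple reflections $s\in W'$ and $t\notin W'$. Let $w_0'$ be the longest element of $W'$ and $I=I_{w_0'}$. This is a minimal primitive ideal, and $n\geq2$. The element $ts$ lies in $(W'\backslash W)_{short}$, and $x=(w_0's)(ts)\geq w_0'$ in the Bruhat order. Hence $L(x)$ occurs in the Verma module $\Delta(\p,V_{w_0'})$.

Since $w_0's\neq w_0'$, the module $V_x$ is small, so $I_x\in\Sigma(I)$ by Theorem~\ref{I}(i). Since $w_0's\neq e$, it is infinite-dimensional. By Theorem~\ref{I}(iii), the simple highest weight module $L(x)$ has infinite multiplicity in $\Delta(\p,V)$ for some simple $V$ with annihilator $I$.
\end{proof}

\end{document}
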